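\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lker}{LKer}
\DeclareMathOperator{\rker}{RKer}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}

\title{A short proof that projective free unitary groups are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chirvasitu's theorem that a free unitary quantum group modulo its central circle has no non-trivial normal quantum subgroups. The proof is one induction on words, with no case distinctions, and it uses neither adjoint actions nor exact sequences of Hopf algebras.
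\end{abstract}

\tableofcontents

\section*{Introduction}

Compact quantum groups, in the sense of Woronowicz \cite{Wor}, will be treated here through their Hopf $*$-algebras of representative functions, the CQG algebras of \cite{DK}. Among the basic examples are the free unitary groups $A_u(Q)$ of Van Daele and Wang \cite{VDW}. When Wang introduced simple compact quantum groups in \cite{Wang}, he pointed out that $A_u(Q)$ is not one of them, because it contains a central circle. Chirvasitu \cite{Ch1} then showed that the circle is the only obstruction (the terms are defined in Section~\ref{se.prel}):

\begin{theoremN}
For every positive invertible matrix $Q$, dividing $A_u(Q)$ by its central circle yields a simple compact quantum group $P_u(Q)$.
\end{theoremN}

By work of Banica \cite{Ban}, the irreducible representations $r_x$ of $P_u(Q)$ are labelled by the binary words $x$ with as many $0$'s as $1$'s. The proof in \cite{Ch1} replaces a normal quantum subgroup by a Hopf subalgebra invariant under the adjoint action, relying on the theorem that the former can be reconstructed from the latter. It then fills up the subalgebra in three stages: first $r_{01}$ and $r_{10}$, next all $r_{0^k1^k}$ and $r_{1^k0^k}$, and finally the remaining words, by induction. The sequel \cite{Ch2} develops a theory of cocenters and extends the result to all free fusion semirings. More recently, Freslon and Weber \cite{FW} and Hoshino and Kitamura \cite{HK} have classified all CQG subalgebras of free unitary groups. Their classification can replace the third stage, though one must still decide which subalgebras come from normal quantum subgroups.

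The proof below simply restricts representations to the normal quantum subgroup $N$. If $N$ is proper, it acts trivially on some $r_x$ with $x$ non-empty. The restriction of $r_y\otimes r_x\otimes r_z$ to $N$ is then a multiple of that of $r_y\otimes r_z$. Given a word $w$, we write down $y$ and $z$ for which the threefold product is irreducible, while the twofold product contains both $r_w$ and a representation with a shorter label. By induction the latter provides an $N$-fixed vector. A normal subgroup that fixes one non-zero vector of an irreducible representation fixes them all, so $N$ acts trivially on $r_w$.

This one step does the work of all three stages. The reconstruction theorem, the adjoint action, and the correspondence between Hopf subalgebras and fusion sub-semirings are no longer needed. We quote only the Peter--Weyl theorem, the faithfulness of the Haar functional, and, as \cite{Ch1} does, Banica's fusion rules.

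Several ingredients are borrowed. The principle about fixed vectors is due to Wang \cite[Proposition 2.1]{Wang}; we include a direct proof. Multiplying a word by its dual, using threefold products without cancellation, and inducting on length are all devices found in \cite{Ch1}, and padding words on both sides by $10$ already occurs in \cite{Ban}. What is different here is that the outer factors $r_y$ and $r_z$ need not be dual to each other, as they are in a conjugation. This freedom lets us reach an arbitrary word directly.

Section~\ref{se.prel} fixes notation and collects the background. Section~\ref{se.main} proves the theorem, and then reads off from the same argument the two companion results of \cite{Ch1}.

\section{Preliminaries}\label{se.prel}

We work over $\bC$, with finite-dimensional right comodules. The \emph{coefficients} $v_{ij}$ of a comodule with basis $(e_i)$ are defined by $e_j\mapsto\sum_i e_i\otimes v_{ij}$, and satisfy $\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$. Tensor products of comodules are written by juxtaposition, and $V\le W$ means that $V$ is isomorphic to a direct summand of $W$.

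We use two standard facts about a CQG algebra $H$; see \cite{DK} or \cite[\S 11]{KS}.
\begin{itemize}
\item Every comodule is a direct sum of simple ones. The coefficients of the simple comodules, one from each isomorphism class, form a basis of $H$.
\item The \emph{Haar functional} $h_H$, which sends $1$ to $1$ and kills the coefficients of all non-trivial simple comodules, satisfies $h_H(c^*c)>0$ for $c\ne0$.
\end{itemize}

\subsection{Free unitary groups}\label{subse.free}

Fix a positive invertible $n\times n$ matrix $Q$. The CQG algebra $A=A_u(Q)$ is the universal $*$-algebra on elements $u_{ij}$ for which the matrices $(u_{ij})$ and $Q^{1/2}(u_{ij}^*)Q^{-1/2}$ are unitary. The $u_{ij}$ are the coefficients of its \emph{fundamental} comodule. The central circle is the morphism
\[
\zeta:A\to\bC[t,t^{-1}],\qquad u_{ij}\mapsto\delta_{ij}t,
\]
and the quotient by it is the CQG subalgebra
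\[
P=P_u(Q)=\{c\in A\mid(\zeta\otimes\id)\Delta(c)=1\otimes c\}.
\]
Since $(\zeta\otimes\id)\Delta(u_{ij})=t\otimes u_{ij}$, this is the degree zero part of $A$ for the $\bZ$-grading with $\deg u_{ij}=1$ and $\deg u_{ij}^*=-1$. When $n=1$ we get $P=\bC$ and there is nothing to prove, so we assume $n\ge2$ from now on.

For a word $x$ in the letters $0$ and $1$, let $x^*$ be obtained by reading $x$ backwards and exchanging the two letters; for instance, $(10)^*=10$. According to \cite[Th\'eor\`eme 1]{Ban}, the simple $A$-comodules $r_x$ are indexed bijectively by these words. The empty word labels the trivial comodule, $r_0$ is the fundamental one, $r_{x^*}$ is dual to $r_x$, and
\begin{equation}\label{eq.fusion}
r_xr_y\cong\bigoplus_{x=ag,\ y=g^*b}r_{ab}.
\end{equation}
If the last letter of $x$ equals the first letter of $y$, only the empty $g$ can occur. Thus
\begin{equation}\label{eq.concat}
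r_xr_y\cong r_{xy}\quad\text{whenever $x$ ends with the letter that begins $y$.}
\end{equation}

By \eqref{eq.fusion}, $r_x$ is a summand of the tensor product of the comodules labelled by its letters. Its coefficients are therefore homogeneous, of degree the number of $0$'s in $x$ minus the number of $1$'s. So the simple $P$-comodules are the $r_x$ for which these two numbers agree. As in \cite{Ch1}, such words are called \emph{balanced}.

\subsection{Normal quantum subgroups}\label{subse.normal}

A \emph{quantum subgroup} of $H$ is a surjective morphism $\pi:H\to B$ of CQG algebras, taken up to isomorphism of the target. It is \emph{proper} if $\pi$ is not injective, and \emph{normal} if the two spaces
\begin{align*}
\lker(\pi)&=\{c\in H\mid(\pi\otimes\id)\Delta(c)=1\otimes c\},\\
\rker(\pi)&=\{c\in H\mid(\id\otimes\pi)\Delta(c)=c\otimes 1\}
\end{align*}
are equal. We use the same notion of simplicity as \cite{Ch1}:

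\begin{de}
$H$ is \emph{simple} if its only normal quantum subgroups are the identity and the counit $\varepsilon$.
\end{de}

Every $H$-comodule $V$ becomes a $B$-comodule by way of $\pi$, compatibly with sums, tensor products and duals. A vector $e\in V$ is \emph{$\pi$-fixed} if the $B$-coaction sends it to $e\otimes1$. We call $V$ \emph{$\pi$-trivial} if all its vectors are $\pi$-fixed, that is, if $\pi(v_{ij})=\delta_{ij}1$ for all $i,j$.

The next lemma holds for any CQG algebra, and is the only place where the definition of normality is used. Part (a) is contained in \cite[Proposition 2.1]{Wang}, and part (b) is a standard consequence.

\begin{lemma}\label{lem.fixed}
Let $\pi:H\to B$ be a normal quantum subgroup.
\begin{enumerate}
\item[\textup{(a)}] A simple $H$-comodule with a non-zero $\pi$-fixed vector is $\pi$-trivial.
\item[\textup{(b)}] If $\pi$ is proper, then some non-trivial simple $H$-comodule is $\pi$-trivial.
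\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the fixed vector as the first element of a basis, so that $\pi(v_{k1})=\delta_{k1}1$. Then each $v_{i1}$ lies in $\rker(\pi)$, and hence in $\lker(\pi)$:
\[
\sum_k\pi(v_{ik})\otimes v_{k1}=1\otimes v_{i1}.
\]
The $v_{k1}$ are linearly independent, so $\pi(v_{ik})=\delta_{ik}1$.

(b) The functionals $h_B\circ\pi$ and $h_H$ agree at $1$, but differ at $c^*c$ for $0\ne c\in\ker\pi$. Hence $h_B\circ\pi$ is non-zero on a coefficient of some non-trivial simple $H$-comodule. Over $B$ that comodule must have a trivial summand, and (a) applies.
\end{proof}

\section{Statements and proofs}\label{se.main}

\begin{theorem}\label{th.main}
$P=P_u(Q)$ is simple for every positive invertible $Q$.
\end{theorem}

\begin{proof}
Let $\pi:P\to B$ be a proper normal quantum subgroup. By Lemma~\ref{lem.fixed}(b), $r_v$ is $\pi$-trivial for some non-empty word $v$. Put $x=vv^*$. Then $r_x\le r_vr_{v^*}$ is $\pi$-trivial too, and the first and last letters of $x$ differ. The fusion rules are symmetric in the two letters, so we may assume that $x$ begins with $0$ and ends with $1$.

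We show by induction on length that $r_w$ is $\pi$-trivial for every balanced word $w$. This is clear for the empty word. Any other balanced word has two adjacent letters that differ, so $w=ass^*b$ for a letter $s$ and words $a,b$. Set
\[
g=s^*b\,10,\qquad y=as\,g,\qquad z=g^*s^*b.
\]
The words $y=w\,10$ and $z=10\,(s^*b)^*(s^*b)$ are balanced. Cancelling $g$, respectively $sg$, in \eqref{eq.fusion} gives
\[
r_w\oplus r_{ab}\le r_yr_z.
\]
On the other hand, $y$ ends with $0$ and $z$ begins with $1$, so \eqref{eq.concat} gives
\[
r_yr_xr_z\cong r_{yxz}.
\]
Since $r_x$ is $\pi$-trivial, the simple $P$-comodule $r_{yxz}$ is isomorphic over $B$ to a sum of $\dim r_x$ copies of $r_yr_z$. Over $B$ it therefore contains both $r_{ab}$ and $r_w$. By induction $r_{ab}$ is $\pi$-trivial, so $r_{yxz}$ has a non-zero $\pi$-fixed vector. By Lemma~\ref{lem.fixed}(a) it is $\pi$-trivial, and hence so is $r_w$.

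The coefficients of the balanced $r_w$ span $P$, so $\pi$ is the counit.
\end{proof}

The auxiliary words were built from $w$, $x$ and the padding $10$ (or $01$, when the letters are exchanged). The argument can thus be run in other subalgebras of $A$.

\begin{proposition}\label{prop.sub}
Let $H\subseteq A$ be a CQG subalgebra containing the coefficients of $r_{01}$ and $r_{10}$. Every proper normal quantum subgroup $\pi:H\to B$ satisfies $\pi(c)=\varepsilon(c)1$ for $c\in H\cap P$.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{th.main}, inducting over those balanced $w$ for which $r_w$ is an $H$-comodule; their coefficients span $H\cap P$. The word $v$ need not be balanced now, but this was never used. All other comodules in the proof are $H$-comodules, because \eqref{eq.fusion} gives
\[
r_x\le r_vr_{v^*},\qquad r_y\le r_wr_{10},\qquad r_z\le r_{10}r_{w^*}r_w,\qquad r_{ab}\le r_yr_z.\qedhere
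\]
\end{proof}

This recovers the two further results of \cite{Ch1}: a finitely generated simple example, and the centrality of the proper normal quantum subgroups of $A_u(Q)$ itself.

\begin{corollary}
The CQG subalgebra of $A$ generated by all $u_{ij}u_{kl}^*$ and $u_{ij}^*u_{kl}$ is simple. Moreover, every proper normal quantum subgroup $\pi:A\to B$ factors through the central circle $\zeta$.
\end{corollary}

\begin{proof}
The subalgebra lies in $P$ and satisfies the hypothesis of Proposition~\ref{prop.sub}, which proves the first claim. For the second, take $H=A$ in the proposition. It shows that $\gamma=\pi(u_{11})$ is unitary and that $\pi(u_{ij})\gamma^*=\delta_{ij}1$. Hence $\pi(u_{ij})=\delta_{ij}\gamma$, so $\pi$ is $\zeta$ followed by $t\mapsto\gamma$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{thebibliography}{10}

\bibitem{Ban}
T.~Banica.
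\newblock Le groupe quantique compact libre ${\rm U}(n)$.
\newblock {\em Comm. Math. Phys.}, 190(1):143--172, 1997.

\bibitem{Ch1}
A.~Chirvasitu.
\newblock Free unitary groups are (almost) simple.
\newblock {\em J. Math. Phys.}, 53(12):123509, 2012. arXiv:1210.4779.

\bibitem{Ch2}
A.~Chirvasitu.
\newblock Centers, cocenters and simple quantum groups.
\newblock {\em J. Pure Appl. Algebra}, 218, 2014. arXiv:1212.4763.

\bibitem{DK}
M.~S. Dijkhuizen and T.~H. Koornwinder.
\newblock CQG algebras: a direct algebraic approach to compact quantum groups.
\newblock {\em Lett. Math. Phys.}, 32(4):315--330, 1994.

\bibitem{FW}
A.~Freslon and M.~Weber.
\newblock Discrete quantum subgroups of free unitary quantum groups.
\newblock arXiv:2403.01526, 2024.

\bibitem{HK}
M.~Hoshino and K.~Kitamura.
\newblock A note on quantum subgroups of free quantum groups.
\newblock arXiv:2403.11151, 2024.

\bibitem{KS}
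A.~Klimyk and K.~Schm\"udgen.
\newblock {\em Quantum groups and their representations}.
\newblock Texts and Monographs in Physics. Springer-Verlag, Berlin, 1997.

\bibitem{VDW}
A.~Van~Daele and S.~Wang.
\newblock Universal quantum groups.
\newblock {\em Internat. J. Math.}, 7(2):255--263, 1996.

\bibitem{Wang}
S.~Wang.
\newblock Simple compact quantum groups. I.
\newblock {\em J. Funct. Anal.}, 256(10):3313--3341, 2009.

\bibitem{Wor}
S.~L. Woronowicz.
\newblock Compact matrix pseudogroups.
\newblock {\em Comm. Math. Phys.}, 111(4):613--665, 1987.

\end{thebibliography}

\end{document}
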